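\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\numberwithin{equation}{section}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathbb{R}}
\newcommand{\CN}{\mathbb{N}}
\newcommand{\CS}{\mathbb{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cM}{\mathcal{M}_0}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dual}[2]{\langle #1, #2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}
\title[Equicontinuity of Transition Semigroups]{Equicontinuity of Transition Semigroups on Arbitrary Metrizable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

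\begin{abstract}
We ask when a positive semigroup on $C_b(E)$ which is continuous for the strict topology $\beta_0$ is quasi-equicontinuous. The known results require Prokhorov's theorem to hold on $E$. For arbitrary metrizable $E$, we prove that tightness in the mean over time suffices. This covers all integrable strong Feller semigroups and all countable $E$. If Lebesgue measure can be extended to any countably many sets, then the semigroup is quasi-equicontinuous if and only if each of its operators and its resolvent are $\beta_0$-continuous. For a Borel state space, the condition on the resolvent can be omitted. We prove that both statements are independent of ZFC. In particular, the constructible universe contains a counterexample with an $F_{\sigma\delta}$ state space.
\end{abstract}

\maketitle

\section*{Introduction}

The transition semigroup $\bT=(T(t))_{t\geq 0}$ of a Markov process on a topological space $E$ often acts on the space $C_b(E)$ of bounded, continuous functions. Its orbits are seldom norm continuous, and one works instead with the {\it strict topology} $\beta_0$. To apply the Hille-Yosida theory on locally convex spaces, one needs to know that $\bT$ is {\it quasi-equicontinuous}, i.e.\ that $\{e^{-\alpha t}T(t):t\geq 0\}$ is equicontinuous for some $\alpha$. For the transition probabilities this means that $\{p_t(x,\cdot): t\leq t_0,\ x\in K\}$ is tight for every $t_0>0$ and every compact $K\subset E$.

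After early work of {\sc Sentilles} \cite{sent70} on locally compact spaces, {\sc Kunze} \cite[Theorem 4.4]{kunze} proved that a positive, $\beta_0$-continuous semigroup is quasi-equicontinuous provided that $E$ is a {\it T-space}, i.e.\ that every weakly compact set of positive Radon measures on $E$ is tight. If moreover all measures on $E$ are Radon, his theorem does not need positivity. For Polish spaces see also {\sc Farkas} \cite{farkas}. Abstract versions are due to {\sc Kraaij} \cite{kraaij} for strong Mackey spaces and to {\sc Kruse} and {\sc Schwenninger} \cite{ks22} for C-sequential spaces; {\sc Kruse} and {\sc Seifert} \cite{ks26} treat more general families of operators. When applied to $(C_b(E),\beta_0)$ with $E$ metrizable, these hypotheses again force $E$ to be a T-space. {\sc Goldys}, {\sc Nendel} and {\sc R\"ockner} \cite{gnr} allow more general state spaces and make local equicontinuity part of their definition.

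Being a T-space is a severe restriction. By a theorem of {\sc Preiss} \cite{preiss}, a Borel subset of a Polish space is a T-space only if it is itself Polish. Thus the results above cover none of the other Borel state spaces, not even $\mathbb{Q}$.

In this paper we use the semigroup law in place of Prokhorov's theorem. Our main result, Theorem \ref{t.main}, concerns positive semigroups on an arbitrary metrizable space which are $\beta_0$-continuous at $0$. Its first part states that the tightness condition above need only be verified in the mean over $t$. It follows that quasi-equicontinuity is automatic for integrable strong Feller semigroups, and on spaces whose compact sets are countable. Among the Borel spaces, Kunze's conclusion for positive semigroups holds exactly for the Polish and the countable ones.

On the other Borel spaces, already a single operator $T(t)$ may fail to be $\beta_0$-continuous. The most one can hope for is therefore that $\bT$ is quasi-equicontinuous as soon as {\it each} operator $T(t)$ and the resolvent are $\beta_0$-continuous. The second part of Theorem \ref{t.main} proves this for every metrizable $E$, assuming a measure extension axiom whose consistency is due to {\sc Carlson} \cite{carlson}. For Borel spaces the resolvent is not needed. Some additional axiom is unavoidable: in Theorem \ref{t.independent} we construct, in G\"odel's constructible universe, a counterexample on an $F_{\sigma\delta}$ subset of a compact metric space. Hence the optimal statement is independent of ZFC, even for Markov semigroups on Borel spaces.

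Section 2 deals with times bounded away from $0$ and does not use positivity. Section 3 contains the main result and Section 4 the independence. The examples in Section 5 show, in ZFC, that metrizability, positivity and the continuity assumptions on the operators and on the resolvent are all needed. Results in which no axiom is named are theorems of ZFC.

\section{Preliminaries and Notation}

\subsection{The strict topology}
Let $E$ be a completely regular Hausdorff space. We write $\cM(E)$ for the bounded Radon measures on $E$, endowed with the weak topology induced by $C_b(E)$, and $\sigma$ for $\sigma(C_b(E),\cM(E))$. The topology $\beta_0$ is generated by the seminorms $\|\varphi f\|$, where $\varphi$ is a bounded function vanishing at infinity. It is the finest locally convex topology which agrees with the compact-open topology on norm bounded sets, and its dual is $\cM(E)$, see \cite{sent72}. For $\mu\in\cM(E)$ and closed $L\subset E$ we have
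\begin{equation}\label{eq.var}
|\mu|(E\setminus L)=\sup\{|\dual{f}{\mu}| : \|f\|\leq 1,\ f|_L=0\}.
\end{equation}
We use the following form of \cite[Proposition 4.2]{kunze}.

\begin{prop}\label{p.tight}
A norm bounded set $\mathcal{S}$ of operators on $C_b(E)$ is $\beta_0$-equicontinuous if and only if for every compact $K$ and $\eps>0$ there is a compact $L$ such that $|Sf|\leq\eps$ on $K$ whenever $S\in\mathcal{S}$, $\|f\|\leq 1$ and $f|_L=0$.
\end{prop}

\begin{proof}
Necessity is clear from the form of the seminorms. Conversely, if $\|f\|\leq 1$ and $|f|\leq\eta$ on $L$, truncation gives $f=g+h$ with $\|g\|\leq 1$, $g|_L=0$ and $\|h\|\leq\eta$. Hence $|Sf|\leq\eps+\eta\|S\|$ on $K$. So on every ball, $\mathcal{S}$ is equicontinuous at $0$ for the compact-open topology, and the second description of $\beta_0$ yields the claim.
\end{proof}

\subsection{Semigroups}
As in \cite{kunze}, a {\it semigroup on} $(C_b(E),\cM(E))$ {\it of type} $(M,\omega)$ is a semigroup $\bT$ of $\sigma$-continuous operators with $T(0)=I$ and $\|T(t)\|\leq Me^{\omega t}$. Its kernels are $p_t(x,\cdot)=T(t)'\delta_x$. It is {\it integrable} if for $\Re\lambda>\omega$ there is a $\sigma$-continuous operator $R(\lambda)$ with
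\[
\dual{R(\lambda)f}{\mu}=\int_0^\infty e^{-\lambda t}\dual{T(t)f}{\mu}\,dt\qquad (f\in C_b(E),\ \mu\in\cM(E)).
\]
Continuity of $\bT$ always refers to the orbits $t\mapsto T(t)f$, and must be distinguished from continuity of the operators $T(t)$. For compact sets $K,L\subset E$ we put
\[
e_t(K,L):=\sup_{x\in K}|p_t|(x,E\setminus L).
\]
If $\bT$ is $\sigma$-continuous at $0$, then $t\mapsto T(t)f(x)$ is right continuous. By \eqref{eq.var}, the set $\{t:e_t(K,L)>c\}$ is then a union of intervals $[a,b)$, so that $t\mapsto e_t(K,L)$ is a Borel function.

\subsection{Set theory}
Our references are \cite{kechris} and \cite{jech}. By $\cK(E)$ we denote the nonempty compact subsets of a metric space $E$ with the Hausdorff metric. A space is {\it coanalytic} if it is homeomorphic to a coanalytic subset of a compact metric space. This includes all Borel subsets of Polish spaces. Coanalytic sets are universally measurable. By Kond\^o's theorem \cite[36.14]{kechris}, a coanalytic subset of a product of two Polish spaces contains the coanalytic graph of a function with the same projection to the first factor. We consider two axioms.
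\begin{itemize}
\item[(ME)] For every sequence of subsets of $[0,1]$, Lebesgue measure has a countably additive extension for which these sets are measurable.
\item[(LM)] Every $\mathbf{\Delta}^1_2$ subset of $\CR$ is Lebesgue measurable.
\end{itemize}
Here a set is $\mathbf{\Delta}^1_2$ if both it and its complement are projections of coanalytic sets. If ZFC is consistent, then so is ZFC + (ME), see \cite{carlson}. Axiom (LM) follows from Martin's axiom together with the negation of the continuum hypothesis \cite{ms}, and also from the existence of a measurable cardinal \cite[Chapter 26]{jech}.

\section{Equicontinuity away from Zero}

In this section $\bT$ is a semigroup on $(C_b(E),\cM(E))$ which is $\sigma$-continuous at $0$. We let $0<\delta<t_0$ and put $C:=\sup_{t\leq t_0}\|T(t)\|$.

\begin{lem}\label{l.compose}
For $s,t\in[0,t_0]$, $x\in E$ and compact $L,L'\subset E$ we have
\[
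|p_{s+t}|(x,E\setminus L')\leq C\big(|p_s|(x,E\setminus L)+e_t(L,L')\big).
\]
\end{lem}

\begin{proof}
If $\|f\|\leq 1$ and $f|_{L'}=0$, then $|T(t)f|\leq e_t(L,L')$ on $L$ and $|T(t)f|\leq C$ elsewhere. Integrate against $p_s(x,\cdot)$ and use \eqref{eq.var}.
\end{proof}

\begin{defn}
We call $\bT$ {\it tight in the mean} if for every compact $K$ and all $t_1,\eps>0$ there is a compact $L$ such that $\int_0^{t_1}e_t(K,L)\,dt\leq\eps$.
\end{defn}

We now average over the ways of splitting a given time into two parts. This device goes back to the theory of measurable semigroups, cf.\ \cite[Section 10.2]{hp}.

\begin{prop}\label{p.mean}
If $\bT$ is tight in the mean, then $\{T(t):\delta\leq t\leq t_0\}$ is $\beta_0$-equicontinuous.
\end{prop}

\begin{proof}
Given $K$ and $\eps$, choose $L$ and then $L'$ such that the integrals of $e_t(K,L)$ and of $e_t(L,L')$ over $[0,t_0]$ are at most $\eps\delta$. For $r\in[\delta,t_0]$, Lemma \ref{l.compose} gives
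\[
e_r(K,L')\leq\frac{C}{\delta}\int_0^\delta\big(e_{r-t}(K,L)+e_t(L,L')\big)\,dt\leq 2C\eps .
\]
Now apply Proposition \ref{p.tight}.
\end{proof}

If we only know that each $T(t)$ is $\beta_0$-continuous, then we have a compact set $L_t$ for every $t$, with no control on the union of these sets. The idea in part (1) of the next theorem is to keep only the points which belong to at least half of them.

\begin{thm}\label{t.away}
Let $E$ be metrizable and let every operator $T(t)$ be $\beta_0$-continuous. Then $\{T(t):\delta\leq t\leq t_0\}$ is $\beta_0$-equicontinuous in each of the following cases.
\begin{enumerate}
\item {\rm (ME)} holds, and for every compact $K$ and $\eps>0$ there is a compact $L$ such that
\begin{equation}\label{eq.outside}
\sup_{x\in K}\int_0^{t_0}|p_t|(x,E\setminus L)\,dt\leq\eps .
\end{equation}
\item {\rm (ME)} or {\rm (LM)} holds, and $E$ is coanalytic.
\end{enumerate}
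\end{thm}

\begin{proof}
Fix a nonempty compact set $K$ and $\eps>0$.

(1) Choose $L\supset K$ satisfying \eqref{eq.outside} with $\eps\delta$ in place of $\eps$. Let $E_0$ be a closed, separable set which carries $p_t(x,\cdot)$ for rational $t$ and for $x$ in a countable dense subset of $L$. If $f|_{E_0}=0$, then $T(t)f=0$ on $L$ for all $t$, by right continuity. So $E_0$ carries $p_t(x,\cdot)$ for all $t\geq 0$ and $x\in L$. For each $t\in[0,\delta]$, Proposition \ref{p.tight} provides a compact set $L_t\subset E_0$ with $e_t(L,L_t)\leq\eps$.

Let $(O_n)$ be a countable base of $E_0$. By (ME), Lebesgue measure on $[0,\delta]$ has an extension $\nu$ which measures the sets $I_n:=\{t:L_t\cap O_n=\emptyset\}$. Then
\[
\{(z,t)\in E_0\times[0,\delta]: z\notin L_t\}=\bigcup_n O_n\times I_n
\]
is measurable for the product $\sigma$-algebra. We put
\[
L^*:=\big\{z\in E_0 : \nu\{t:z\in L_t\}\geq\delta/2\big\}.
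\]
This set is compact. Indeed, embed $E_0$ in a compact metric space and let $z_n\in L^*$ converge there to $z$. By Fatou's lemma, the set of those $t$ for which $z_n\in L_t$ infinitely often has measure at least $\delta/2$. For every such $t$ we have $z\in L_t$, since $L_t$ is compact. Thus $z\in E_0$ and $z\in L^*$.

Let $r\in[\delta,t_0]$ and $x\in K$. By Fubini's theorem and Lemma \ref{l.compose},
\begin{align*}
\frac{\delta}{2}\,|p_r|(x,E\setminus L^*)&\leq\int_{[0,\delta]}|p_r|(x,E\setminus L_t)\,d\nu(t)\\
&\leq C\int_{[0,\delta]}\big(|p_{r-t}|(x,E\setminus L)+\eps\big)\,d\nu(t).
\end{align*}
The last integrand is a Borel function, so we may replace $\nu$ by Lebesgue measure. We obtain $e_r(K,L^*)\leq 4C\eps$, and Proposition \ref{p.tight} applies.

(2) Let $E$ be coanalytic in the compact metric space $\hat E$. Then $\cK(E)$ is coanalytic in $\cK(\hat E)$. We claim that there are an extension $\nu$ of Lebesgue measure on $[0,t_0]$ and a $\nu$-measurable map $t\mapsto L_t\in\cK(E)$ with $e_t(K,L_t)\leq\eps$.

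Under (ME), choose the sets $L_t$ arbitrarily and $\nu$ as above. This suffices because the sets $\{L:L\cap O_n=\emptyset\}$, for a base $(O_n)$ of $E$, generate the Borel $\sigma$-algebra of $\cK(E)$. Now assume (LM) and regard $p_t(x,\cdot)$ as a measure on $\hat E$. It is a right continuous, hence Borel, function of $t$, and $(\mu,L)\mapsto|\mu|(\hat E\setminus L)$ is lower semicontinuous. Moreover, the supremum in $e_t(K,L)$ may be taken over a countable dense subset of $K$. Hence $\{(t,L)\in[0,t_0]\times\cK(E):e_t(K,L)\leq\eps\}$ is coanalytic. Kond\^o's theorem gives a selection $t\mapsto L_t$ with coanalytic graph. Its preimages of Borel sets are $\mathbf{\Delta}^1_2$, so it is Lebesgue measurable. This proves the claim.

As $\cK(E)$ is universally measurable, there is a compact set $\mathcal{C}\subset\cK(E)$ with $\nu\{t:L_t\notin\mathcal{C}\}\leq\eps$. The union $L$ of all members of $\mathcal{C}$ is a compact subset of $E$, and $\int_0^{t_0}e_t(K,L)\,dt\leq(t_0+C)\eps$. Since $t_0$ was arbitrary, $\bT$ is tight in the mean, and Proposition \ref{p.mean} applies.
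\end{proof}

\section{Applications to Positive Semigroups}

Throughout this section $E$ is metrizable. Then so is the cone $\cM^+(E)$, see \cite[Theorem 8.3.2]{bogachev}. We need two lemmas to pass to $t=0$. The first combines Baire's theorem with the argument by which {\sc Le Cam} \cite{lecam} proved that convergent sequences are tight. For related results see \cite{hj,topsoe,pz}.

\begin{lem}\label{l.union}
Let $\Theta$ be a compact metric space and let $\theta\mapsto\mu_\theta\in\cM^+(E)$ be continuous. Call $F\subset\Theta$ tight if $\{\mu_\theta:\theta\in F\}$ is tight. If $\Theta$ is a countable union of closed, tight sets, then $\Theta$ is tight.
\end{lem}

\begin{proof}
Let $F$ be the closed set of points without a tight neighborhood. Compact subsets of $\Theta\setminus F$ are tight, so it suffices to show that $F=\emptyset$. Otherwise, by Baire's theorem, some point of $F$ has a closed neighborhood whose intersection with $F$ is tight. Replacing $\Theta$ by this neighborhood, we may assume that $F$ is tight. We show that then $\Theta$ is tight, which is a contradiction.

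Choose a nonempty compact $L$ with $\mu_\theta(E\setminus L)<\eps$ on $F$. Put $O_0:=\Theta$ and
\[
O_n:=\big\{\theta:\dist(\theta,F)<1/n,\ \mu_\theta\{\dist(\cdot,L)\geq 1/n\}<\eps\big\}\qquad(n\geq 1).
\]
These sets are open and decrease to $F$. Choose compact sets $L_n$ with $\mu_\theta(E\setminus L_n)<\eps$ for $\theta\notin O_{n+1}$. Then
\[
L^*:=L\cup L_0\cup\bigcup_{n\geq 1}\{z\in L_n:\dist(z,L)\leq 1/n\}
\]
is compact, and $\mu_\theta(E\setminus L^*)<2\eps$ both on $F$ and on each set $O_n\setminus O_{n+1}$.
\end{proof}

The second lemma adapts a familiar argument for semiflows, cf.\ \cite{cm,ball}.

\begin{lem}\label{l.joint}
If a positive semigroup $\bT$ on $(C_b(E),\cM(E))$ is $\beta_0$-continuous at $0$, then $(t,x)\mapsto p_t(x,\cdot)$ is continuous. In particular, $\bT$ is $\beta_0$-continuous.
\end{lem}

\begin{proof}
Let $K$ be compact and define $u(t)\in C(K,\cM^+(E))$ by $u(t)(x)=p_t(x,\cdot)$. As $h\downarrow 0$, we have $T(h)T(t)f\to T(t)f$ uniformly on $K$. So $p_{t_n}(x_n,\cdot)\to p_t(x,\cdot)$ whenever $t_n\to t$ from the right and $x_n\to x$ in $K$. Thus $u$ is right continuous for the uniform metric, and therefore continuous outside a countable set. Given $t>0$, pick a point of continuity $s\in(0,t)$. If $t_n\to t$ and $x_n\to x$ in $K$, then
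\[
T(t_n)f(x_n)=\dual{T(t-s)f}{p_{s+t_n-t}(x_n,\cdot)}\to\dual{T(t-s)f}{p_s(x,\cdot)}=T(t)f(x).
\]
Since every convergent sequence lies in a compact set, the lemma follows.
\end{proof}

We can now state the main result.

\begin{thm}\label{t.main}
Let $E$ be a metrizable space and let $\bT$ be a positive semigroup of type $(M,\omega)$ on $(C_b(E),\cM(E))$ which is $\beta_0$-continuous at $0$. We compare the following conditions.
\begin{enumerate}
\item $\bT$ is $\beta_0$-continuous, and $\{e^{-\alpha t}T(t):t\geq 0\}$ is $\beta_0$-equicontinuous for every $\alpha>\omega$.
\item $\bT$ is tight in the mean.
\item $\bT$ is integrable, every operator $T(t)$ is $\beta_0$-continuous, and $R(\lambda)$ is $\beta_0$-continuous for some $\lambda>\omega$.
\item Every operator $T(t)$ is $\beta_0$-continuous.
\end{enumerate}
We always have {\rm (1) $\Leftrightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (4)}. If {\rm (ME)} holds, then {\rm (1), (2)} and {\rm (3)} are equivalent. If $E$ is coanalytic and {\rm (ME)} or {\rm (LM)} holds, then all four conditions are equivalent.
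\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) follows from Proposition \ref{p.tight}, and (3) $\Rightarrow$ (4) is trivial.

(1) $\Rightarrow$ (3): For $\Re\lambda>\omega$, put $R(\lambda)f(x):=\int_0^\infty e^{-\lambda t}T(t)f(x)\,dt$. This is continuous in $x$ by dominated convergence. If $\omega<\alpha<\Re\lambda$, the condition of Proposition \ref{p.tight} passes from $\{e^{-\alpha t}T(t):t\geq 0\}$ to $R(\lambda)$. So $R(\lambda)$ is $\beta_0$-continuous, hence $\sigma$-continuous, and $\bT$ is integrable by Fubini's theorem.

For the remaining implications, we first show that (1) holds if $\{T(t):\delta\leq t\leq t_0\}$ is $\beta_0$-equicontinuous for all $0<\delta<t_0$. By Lemma \ref{l.joint}, the map $(t,x)\mapsto p_t(x,\cdot)$ is continuous. For compact $K$, it is tight on $\{0\}\times K$ and on each set $[1/n,t_0]\times K$. By Lemma \ref{l.union}, it is tight on $[0,t_0]\times K$. Since $e^{-\alpha t}\|T(t)\|\to 0$ as $t\to\infty$, Proposition \ref{p.tight} gives (1).

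Thus (2) $\Rightarrow$ (1) follows from Proposition \ref{p.mean}, and the assertion on coanalytic spaces from Theorem \ref{t.away}(2).

(3) $\Rightarrow$ (1) under (ME): Given $K$ and $\eps$, choose $L\neq\emptyset$ for the operator $R(\lambda)$ as in Proposition \ref{p.tight}. Apply $R(\lambda)$ to $\min\{1,n\dist(\cdot,L)\}$ and let $n\to\infty$. By positivity and monotone convergence,
\[
\int_0^\infty e^{-\lambda t}p_t(x,E\setminus L)\,dt\leq\eps\qquad(x\in K).
\]
Hence Theorem \ref{t.away}(1) applies.
\end{proof}

The next two results need no additional axiom, and they do not assume that the operators are $\beta_0$-continuous. We call $\bT$ {\it strong Feller} if $p_t(\cdot,B)$ is continuous for all $t>0$ and all Borel sets $B$.

\begin{cor}\label{c.auto}
A semigroup $\bT$ as in Theorem \ref{t.main} is quasi-$\beta_0$-equicontinuous if
\begin{enumerate}
\item $\bT$ is integrable and strong Feller, or if
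\item every compact subset of $E$ is countable.
\end{enumerate}
\end{cor}

\begin{proof}
We show that $\bT$ is tight in the mean. Fix a compact set $K$ and $t_0,\eps>0$.

(1) Let $(x_n)$ be dense in $K$ and $\lambda>\omega$. The measures $\int_0^\infty e^{-\lambda t}p_t(x_n,\cdot)\,dt=R(\lambda)'\delta_{x_n}$ are Radon. So they are all carried by the union $S$ of an increasing sequence of compact sets $L_j$. For almost every $t$, the continuous function $p_t(\cdot,E\setminus S)$ vanishes at every $x_n$, and hence on $K$. For these $t$, Dini's theorem gives $e_t(K,L_j)\to 0$. Now use dominated convergence.

(2) Fix $x\in K$. The set $S_n:=\{z:p_t(x,\{z\})\geq 1/n\mbox{ for some }t\leq t_0\}$ is relatively compact. Otherwise we find $t_j\to t$ and a sequence $(z_j)$ without cluster point such that $p_{t_j}(x,\{z_j\})\geq 1/n$. The closed sets $\{z_j:j\geq i\}$ then have $p_t(x,\cdot)$-measure at least $1/n$ and decrease to $\emptyset$, which is absurd. All Radon measures on $E$ are purely atomic, so $p_t(x,E\setminus\overline{S_n})\to 0$ for each $t\leq t_0$. As $K$ is countable, Egorov's theorem gives a compact set $I\subset[0,t_0]$ of measure at least $t_0-\eps$ such that $\{p_t(x,\cdot):t\in I\}$ is tight for each $x\in K$. By Lemmas \ref{l.joint} and \ref{l.union}, the kernels are tight on $I\times K$. As they are bounded on $[0,t_0]\times K$, the claim follows.
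\end{proof}

\begin{cor}\label{c.spaces}
Suppose that all finite Borel measures on the metrizable space $E$ are Radon. Then every positive, $\beta_0$-continuous semigroup on $(C_b(E),\cM(E))$ is quasi-$\beta_0$-equicontinuous if and only if $E$ is a T-space or all compact subsets of $E$ are countable. For a Borel subset $E$ of a Polish space, this means that $E$ is Polish or countable.
\end{cor}

\begin{proof}
Sufficiency follows from \cite[Theorem 4.4 and Remark 4.5]{kunze} and Corollary \ref{c.auto}. Conversely, suppose that $H\subset\cM^+(E)$ is compact but not tight and that $E$ contains an uncountable compact set $K$. There is a continuous $h:E\to[0,1]$ with $h(K)=[0,1]$. Extend a continuous map of the Cantor set onto $H$ linearly over the gaps to a continuous map $\psi:[0,1]\to\cM^+(E)$. The operator $Sf(x):=\dual{f}{\psi(h(x))}$ is bounded and positive, and it is $\sigma$-continuous since all measures are Radon. Then $T(t):=e^{tS}\geq tS$ is not $\beta_0$-continuous for $t>0$, by Proposition \ref{p.tight}. The last sentence follows from \cite{preiss} and the perfect set theorem.
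\end{proof}

\section{Independence}

The aim of this section is to prove that the axioms in Theorem \ref{t.main} cannot be removed. A {\it Markov semigroup} is a positive semigroup with $T(t)1=1$, and $\mathrm{V=L}$ denotes the axiom of constructibility.

\begin{thm}\label{t.independent}
Under Martin's axiom there are a separable metrizable space $E$ and a $\beta_0$-continuous Markov semigroup on $(C_b(E),\cM(E))$ which satisfies condition {\rm (3)} of Theorem \ref{t.main} but is not quasi-$\beta_0$-equicontinuous. If $\mathrm{V=L}$, then $E$ can be chosen as an $F_{\sigma\delta}$ subset of a compact metric space.

Consequently, if {\rm ZFC} is consistent, it decides neither the implication {\rm (3) $\Rightarrow$ (1)} for metrizable spaces, nor the implications {\rm (3) $\Rightarrow$ (1)} and {\rm (4) $\Rightarrow$ (1)} for Borel subsets of Polish spaces.
\end{thm}

As in the non-Prokhorov space of {\sc Davies} \cite{davies}, we remove a set with null sections from a product. Independence results for a related problem, that of compact covering maps between Borel sets, were found by {\sc Debs} and {\sc Saint Raymond} \cite{dsr}.

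\subsection{A class of Markov semigroups}
We begin with a general observation. Let $p_t$ be a Markov transition function on a Polish space $\Omega$ which is jointly continuous in $(t,x)$. Let $E\subset\Omega$ be such that each $p_t(x,\cdot)$ with $x\in E$ is carried by a $\sigma$-compact subset of $E$. By the portmanteau theorem, $p_t(x,\cdot)$ is then jointly continuous with values in $\cM^+(E)$. As functions in $C_b(E)$ have bounded Borel extensions to $\Omega$, we obtain a $\beta_0$-continuous semigroup of operators on $C_b(E)$, the {\it induced semigroup}.

Let $\CS=\CR/\mathbb{Z}$ and let $Y=\CS^{\CN}$ with Haar measure $m$. For $t\geq 0$, let $\gamma_t$ be the product measure on $Y$ whose $n$-th factor is the wrapped Gaussian with Fourier coefficients $e^{-nj^2t}$. This is a continuous convolution semigroup, and for $t>0$
\[
\gamma_t\leq c_t m,\qquad c_t:=\prod_{n\geq 1}\Big(1+2\sum_{j\geq 1}e^{-nj^2t}\Big)<\infty .
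\]
Given a compact metric space $B_0$, put $B=\CS\times B_0$ and $\Omega=B\times Y$. We write $b+t$ for the rotation of the first coordinate of $b\in B$, and define
\[
p_t((b,y),\cdot):=\delta_{b+t}\otimes(\delta_y*\gamma_t).
\]
Let $\pi:\Omega\to B$ be the projection. For $N\subset\Omega$ and $\Gamma\subset B$, we write $N_b\subset Y$ for the section at $b$ and $N|\Gamma$ for $N\cap\pi^{-1}(\Gamma)$. We call $N$ {\it negligible} if for every $\eps>0$ there is an open $U\supset N$ with $m(U_b)\leq\eps$ for all $b$. The negligible sets form a rotation invariant $\sigma$-ideal.

\begin{lem}\label{l.negl}
\begin{enumerate}
\item If $S\subset\Omega$ is closed, then $S|\{b:m(S_b)=0\}$ is a negligible $G_\delta$ set.
\item Let $\Gamma\subset B$ be compact and $N\subset\Omega$. If for every $\eps>0$ there is a compact $L\subset\Omega\setminus N$ with $m(L_b)\geq 1-\eps$ for $b\in\Gamma$, then $N|\Gamma$ is negligible.
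\end{enumerate}
\end{lem}

\begin{proof}
(1) The measure of the sections of a closed set is upper semicontinuous, so the set is $G_\delta$. Let $S^j$ be the closed and $U^j$ the open $1/j$-neighborhood of $S$. The sets $O_j=\{b:m(S^j_b)<\eps\}$ are open and cover $\{b:m(S_b)=0\}$. As the $U^j$ decrease, every section of the open set $\bigcup_jU^j|O_j$ has measure less than $\eps$.

(2) Let $L'$ consist of all $(b,y)$ such that $(b',y)\in L$ for some point $b'\in\Gamma$ nearest to $b$. Then $L'$ is compact and disjoint from $N|\Gamma$, and $m(L'_b)\geq 1-\eps$ for all $b\in B$.
\end{proof}

From now on, $D\subset\CS\setminus\{0\}$ is a fixed dense $G_\delta$ set of measure zero.

\begin{prop}\label{p.class}
Let $N\subset\Omega$ have $m$-null sections. Suppose that $N$ is not negligible, but that $N\setminus(D\times B_0\times Y)$ is. Let $\bT$ be the semigroup induced on $E:=\Omega\setminus N$. Then the Laplace transforms $R(\lambda)$, $\Re\lambda>0$, are $\beta_0$-continuous, and $\{T(t):t\leq 1\}$ is not $\beta_0$-equicontinuous. If moreover
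\begin{equation}\label{eq.star}
N|(\pi(K)+t)\ \mbox{ is negligible for all compact } K\subset E \mbox{ and } t>0,
\end{equation}
then every $T(t)$ is $\beta_0$-continuous, so that $\bT$ satisfies condition {\rm (3)} of Theorem \ref{t.main}.
\end{prop}

\begin{proof}
Given $\eps>0$, choose an open $O\supset D$ of measure at most $\eps$ and an open $U\supset N\setminus(D\times B_0\times Y)$ with $m(U_b)\leq\eps$ for all $b$. The complement $L$ of $U\cup(O\times B_0\times Y)$ is a compact subset of $E$, and
\[
p_t((s,b_0,y),E\setminus L)\leq 1_O(s+t)+\min\{1,c_t\eps\}.
\]
The integral of the right hand side against $e^{-t\Re\lambda}\,dt$ tends to $0$ with $\eps$, uniformly in $s$. By Proposition \ref{p.tight}, $R(\lambda)$ is $\beta_0$-continuous.

Since $0\notin D$, the set $K:=(\{0\}\times B_0\times Y)\setminus U$ is a compact subset of $E$. If $\{T(t):t\leq 1\}$ were equicontinuous, we would find a compact $L\subset E$ with $e_t(K,L)\leq\eps$ for $t\leq 1$. For $b\in\{0\}\times B_0$ and $t\leq 1$ we would get
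\[
m(Y\setminus L_{b+t})=\int_Y p_t((b,y),\Omega\setminus L)\,dm(y)\leq 2\eps .
\]
As $N\subset\Omega\setminus L$ and $\eps$ is arbitrary, $N$ would be negligible.

Finally, assume \eqref{eq.star}. Let $K\subset E$ be compact, $t>0$ and $\Gamma=\pi(K)+t$. Choose an open $U\supset N|\Gamma$ with sections of measure at most $\eps$. Then $L=(\Gamma\times Y)\setminus U$ is a compact subset of $E$ with $e_t(K,L)\leq c_t\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.independent} under Martin's axiom]
Martin's axiom implies that a union of fewer than $\mathfrak{c}$ meager subsets of $\CS$ is meager and that subsets of $Y$ of cardinality less than $\mathfrak{c}$ are null \cite{ms}. Let $B_0$ be a point. Enumerate the closed, nowhere dense subsets of $\CS$ as $(C_\alpha)_{\alpha<\mathfrak{c}}$, and the compact subsets of $\Omega$ whose projection has nonempty interior as $(L_\alpha)_{\alpha<\mathfrak{c}}$. Choose $(s_\alpha,y_\alpha)\in L_\alpha$ with $s_\alpha\in D\setminus\bigcup_{\alpha'\leq\alpha}C_{\alpha'}$, and let $N$ be the set of these points.

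Each $N|C_\alpha$ has cardinality less than $\mathfrak{c}$. Its projection to $Y$ is therefore null, so it is negligible. In particular, $N$ has null sections. Compact subsets of $\Omega\setminus N$ have nowhere dense projection. This gives \eqref{eq.star}, and also shows that $N$ is not negligible. Now apply Proposition \ref{p.class}.
\end{proof}

\subsection{A Borel state space}
Let $X=\{0,1\}^{\CN}$ and $W=X^{\CN}$. For $w=(w_n)\in W$ we write $x\in w$ if $x=w_n$ for some $n$. Constructibility enters only through the following standard fact.

\begin{lem}\label{l.thin}
If $\mathrm{V=L}$, there are a Cantor space $A$, a continuous map $\xi:A\to X$ and a coanalytic set $A_0\subset A$ such that $\xi(A_0)=X$ and all compact subsets of $A_0$ are countable.
\end{lem}

\begin{proof}
There is a well-ordering $\preceq$ of $X$ of type $\omega_1$ such that the set of pairs $(x,w)$ for which $w$ enumerates $\{x':x'\preceq x\}$ is the projection of a coanalytic subset of $A:=X\times W\times X$, see \cite[Chapter 25]{jech}. By Kond\^o's theorem, this subset contains the coanalytic graph $A_0$ of a function $x\mapsto(w(x),c(x))$ on $X$. Let $\xi$ be the first projection. If $A_0$ had an uncountable compact subset, then $w(\cdot)$ would be continuous on an uncountable compact set $P$, and $\preceq$ would be Borel on $P\times P$. Its sections are countable in one direction and cocountable in the other. This contradicts Fubini's theorem for a nonatomic probability measure on $P$.
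\end{proof}

Fix a continuous surjection $\tau:X\to\CS$. Let $\langle w\rangle$ be the subgroup of $\CS$ generated by the points $\tau(w_n)$, and put
\[
\Delta:=\{(s,w)\in\CS\times W: s+\langle w\rangle\subset D\}.
\]
This is a $G_\delta$ set, and for each $w$ the set $\{s:(s,w)\in\Delta\}$ is dense. The next lemma is the core of the construction.

\begin{lem}\label{l.core}
If $\mathrm{V=L}$, there are a zero-dimensional compact metric space $Z$, a nonempty compact set $H$ of probability measures on $Z$ and a $G_\delta$ set $G\subset W\times Z$ with the following properties.
\begin{enumerate}
\item For $x\in X$ and $\eps>0$ there is an open $O\subset Z$ such that $\mu(O)\leq\eps$ for all $\mu\in H$, and $G_w\subset O$ whenever $x\notin w$.
\item If $U\subset\CS\times W\times Z$ is open and $G_w\subset U_{(s,w)}$ for all $(s,w)\in\Delta$, then $\mu(U_v)=1$ for some $\mu\in H$ and $v\in\CS\times W$.
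\end{enumerate}
\end{lem}

\begin{proof}
Take $A$, $A_0$ and $\xi$ from Lemma \ref{l.thin}, and a continuous surjection $\varphi:\CN^{\CN}\to A\setminus A_0$. For $w\in W$ and $h\in\CN^{\CN}$, consider the compact set
\[
A(w,h):=\varphi(\{h':h'\leq h\})\cup\xi^{-1}(\{w_1,\dots,w_{h(1)}\}).
\]
The relation $a\in A(w,h)$ is closed in $A\times W\times\CN^{\CN}$, because a convergent sequence in $\CN^{\CN}$ is coordinatewise bounded. Let
\[
Z:=\big(\cK(A)\times(\CN\cup\{\infty\})^{\CN}\big)^{\CN},
\]
with elements $z=(P_k,h_k)_{k\geq 1}$, and define
\begin{align*}
G&:=\{(w,z): h_k\in\CN^{\CN}\mbox{ and }P_k\subset A(w,h_k)\mbox{ for all }k\},\\
H&:=\{\mu : \mu\{z:a\notin P_k\}\leq 2^{-k}\mbox{ for all }a\in A\mbox{ and all }k\}.
\end{align*}
Then $G$ is relatively closed in a $G_\delta$ set. The sets $\{z:a\notin P_k\}$ are open, so $H$ is compact. It contains $\delta_z$ whenever all $P_k$ equal $A$.

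(1) Choose $a\in A_0$ with $\xi(a)=x$. If $x\notin w$, then $a\notin A(w,h)$ for all $h$. So we can take $O=\{z:a\notin P_k\}$ with $2^{-k}\leq\eps$.

(2) Suppose that $\mu(U_v)<1$ for all $\mu\in H$ and all $v$.

{\it Step 1: duality.} Let $Z_0$ be the set of $z$ for which all $P_k$ are clopen and all but finitely many equal $A$. For $z\in Z_0$, the function $g_z:=\sum_k2^k1_{A\setminus P_k}$ is continuous on $A$. Let $\Lambda$ be the set of pairs $(v,\nu)$, with $\nu$ a probability measure on $A$, such that
\begin{equation}\label{eq.dual}
\int_A g_z\,d\nu\geq 1\qquad\mbox{for all }z\in Z_0\cap U_v .
\end{equation}
As $U$ is open, $\Lambda$ is closed. We claim that all sections $\Lambda_v$ are nonempty. By compactness it suffices to treat finitely many $z_1,\dots,z_r\in Z_0\cap U_v$. A convex combination $\sum c_i\delta_{z_i}$ gives mass $1$ to $U_v$, so it is not in $H$. Hence $\max_A\sum c_ig_{z_i}>1$. The minimax theorem now gives one $\nu$ with $\int g_{z_i}\,d\nu\geq 1$ for all $i$, as claimed. Since $\Lambda$ is compact, there is a Borel map $v\mapsto\nu_v\in\Lambda_v$.

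{\it Step 2: there is $v=(s,w)\in\Delta$ such that $\xi(a)\in w$ for every atom $a\in A_0$ of $\nu_v$.} The set $\{(v,a):\nu_v\{a\}>0\}$ is Borel with countable sections. By the Lusin-Novikov theorem \cite[18.10]{kechris}, it is covered by the graphs of countably many Borel maps $a_j:\CS\times W\to A$. If the assertion fails, then $\Delta$ is covered by the coanalytic sets
\[
Q_j:=\{v=(s,w): a_j(v)\in A_0,\ \xi(a_j(v))\notin w\}.
\]
Let $V$ be the set $\CS\times X^{\CN}$ with the finer product topology in which each factor $X$ is {\it discrete}. Then $V$ is completely metrizable, and $\Delta$ is a dense $G_\delta$ in $V$. In any topological space the Souslin operation preserves the Baire property \cite[29.14]{kechris}, so each $Q_j$ has the Baire property in $V$. Hence some $Q_j$ is comeager in a nonempty open set $O\subset V$. By \cite[8.38]{kechris}, there is a $G_\delta$ set $Q\subset Q_j\cap O$, dense in $O$, such that $a_j|_Q$ is continuous.

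Suppose that $a_j$ is constant on no nonempty relatively open subset of $Q$. As $Q$ is completely metrizable, a Cantor scheme gives a Cantor set in $Q$ on which $a_j$ is injective. Its image is an uncountable compact subset of $A_0$, which is impossible. So $a_j$ has a constant value $a$ on $Q\cap O'$ for some nonempty open $O'\subset O$. For large $n$, the set $\{(s,w)\in O':w_n=\xi(a)\}$ is nonempty and open in $V$, and therefore meets $Q$. This contradicts $Q\subset Q_j$.

{\it Step 3: conclusion.} Fix $v=(s,w)$ as in Step 2. The set $A_0$ is universally measurable and its compact subsets are countable, so $\nu_v$ is purely atomic on $A_0$. Hence $\nu_v$ is carried by $\varphi(\CN^{\CN})\cup\bigcup_n\xi^{-1}(w_n)$. Moreover,
\[
\nu_v(\varphi(\CN^{\CN}))=\sup_h\nu_v(\varphi(\{h':h'\leq h\})),
\]
as in the proof of the capacitability theorem \cite[30.13]{kechris}. So there are $h_k\in\CN^{\CN}$ such that $P_k:=A(w,h_k)$ satisfies $\nu_v(A\setminus P_k)<4^{-k}$. The point $(P_k,h_k)_k$ lies in $G_w$, and hence in the open set $U_v$. Replace $P_k$ by $A$ for all large $k$, and by a small clopen neighborhood for the other $k$. We obtain a point $z\in Z_0\cap U_v$ with $\int g_z\,d\nu_v<\sum_k2^k4^{-k}=1$. This contradicts \eqref{eq.dual}.
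\end{proof}

\begin{proof}[Proof of Theorem \ref{t.independent} under $\mathrm{V=L}$]
We apply Proposition \ref{p.class} with $B_0=W\times H$, and write $b=(s,w,\mu)$.

Embed $Z$ in $\CR$, identify $\CS$ with $[0,1)$, and consider the quantile function
\[
q(\mu,u):=\min\{r\in Z:\mu((-\infty,r])\geq u\}.
\]
It maps Lebesgue measure to $\mu$. Let $J\subset\CR\setminus Z$ be countable and dense in $\CR$. For $r\in J$, the map $\mu\mapsto\mu((-\infty,r])$ is continuous. Let $F\subset H\times\CS$ be the union of the graphs of these maps modulo $1$; it contains $H\times\{0\}$. If $(\mu,u)\notin F$ and $r<q(\mu,u)<r'$ with $r,r'\in J$, then $\mu((-\infty,r])<u<\mu((-\infty,r'])$. These inequalities persist near $(\mu,u)$. So $q$ is continuous at every point outside $F$.

Fix a continuous surjection $x\mapsto L^x$ from $X$ onto $\cK(\Omega)$. For $n\in\CN$, define
\begin{align*}
N_{1,n}&:=\{(b,y):(s,w)\in\Delta,\ q(\mu,y_n)\in G_w\},\\
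N_{2,n}&:=\{(b,y):(\mu,y_n)\in F\},\\
N_{3,n}&:=\{(b,y): y\in L^{w_n}_b,\ m(L^{w_n}_b)=0\}.
\end{align*}
Put $N_i:=\bigcup_nN_{i,n}$ and $N:=N_1\cup N_2\cup N_3$. By Lemma \ref{l.negl}(1), $N_2$ and $N_3$ are negligible $G_{\delta\sigma}$ sets. Each $N_{1,n}\setminus N_2$ is $G_\delta$, so $E:=\Omega\setminus N$ is $F_{\sigma\delta}$. Note that $N_1\subset D\times B_0\times Y$. We verify the remaining hypotheses in four steps.

{\it Step 1: $N_1|\{b:x\notin w\}$ is negligible for every $x\in X$.} Take $O$ as in Lemma \ref{l.core}(1). The part of $N_{1,n}\setminus N_2$ over $\{b:x\notin w\}$ lies in the interior of $\{(b,y):q(\mu,y_n)\in O\}$, whose sections have measure at most $\eps$. This proves the claim. Since each $w$ omits some $x$, all sections of $N$ are null.

{\it Step 2: $N_1|\pi(K)$ is negligible for every nonempty compact $K\subset E$.} Write $K=L^x$. As $K$ misses $N_3$, we have $m(K_b)>0$ whenever $b\in\pi(K)$ and $x\in w$. By Step 1, it suffices to show that $N_{1,n}|\Gamma$ is negligible for the compact set $\Gamma=\{b:m(K_b)\geq\delta\}$, where $\delta>0$. For $r\in\CN$, put
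\[
K^r:=\{(b,y_i):(b,y)\in K,\ i\leq r\}\subset B\times\CS,\qquad L:=\{(b,y):(b,y_n)\in K^r\}.
\]
The set $L$ is compact. It misses $N_{1,n}$, because $K$ misses $N_{1,i}$ for all $i$. The first $r$ coordinates of every point of $K_b$ lie in $K^r_b$, so $m(K_b)\leq m(L_b)^r$. Thus $m(L_b)\geq\delta^{1/r}$ on $\Gamma$, and Lemma \ref{l.negl}(2) applies.

{\it Step 3: \eqref{eq.star} holds.} Choose $x$ with $\tau(x)=t$ modulo $1$. If $x\in w$, then $(s,w)\in\Delta$ if and only if $(s-t,w)\in\Delta$. Hence $N_1|(\pi(K)+t)$ is contained in the union of $N_1|\{b:x\notin w\}$ and a rotation of $N_1|\pi(K)$. Both sets are negligible.

{\it Step 4: $N$ is not negligible.} Otherwise there is a compact $L\subset E$ with $m(L_b)\geq 1/2$ for all $b$. Since $L$ misses $N_2$, the set
\[
\{(s,w,q(\mu,y_1)):(s,w,\mu,y)\in L\}
\]
is compact. Let $U$ be its complement in $\CS\times W\times Z$. Since $L$ misses $N_{1,1}$, we have $G_w\subset U_{(s,w)}$ for $(s,w)\in\Delta$. But $\mu(U_{(s,w)})\leq 1-m(L_{(s,w,\mu)})\leq 1/2$ for all $s$, $w$ and $\mu$. This contradicts Lemma \ref{l.core}(2).

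So Proposition \ref{p.class} gives the required semigroup. The independence follows from this and Theorem \ref{t.main}, as $\mathrm{V=L}$ and (ME) are each consistent relative to ZFC.
\end{proof}

\begin{rem}
We have not determined the exact set-theoretic strength of the implications in Theorem \ref{t.independent}. Nor do we know whether (4) $\Rightarrow$ (1) is provable in ZFC for $\sigma$-compact metrizable $E$.
\end{rem}

\section{Examples}

The following examples are constructed in ZFC. The numbers (1)--(4) refer to the conditions in Theorem \ref{t.main}.

\subsection{A state space which is not metrizable}
Let $E=\{o\}\cup((0,\infty)\times\CS)$. The cylinder is open and has its usual topology. The basic neighborhoods of $o$ are the sets $\{o\}\cup O$, where $O$ is open in the cylinder and the measure of its section $O_r$ tends to $1$ as $r\downarrow 0$. A bounded function which is continuous on the cylinder is continuous at $o$ if and only if $f(r,\cdot)\to f(o)$ in measure. Given $O$, a partition of unity in $r$ yields a continuous function $0\leq g\leq 1_O$ on the cylinder with $\int g(r,u)\,du\to 1$. Hence $E$ is completely regular. A sequence $(r_n,y_n)$ with $r_n\to 0$ is closed and discrete, so every compact set lies in one of the sets $L_n=\{o\}\cup([1/n,n]\times\CS)$.

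For $t>0$, put $T(t)f(o)=\int f(t,u)\,du$ and
\[
T(t)f(r,y)=\frac{r}{r+t}f(r+t,y)+\frac{t}{r+t}\int_{\CS}f(r+t,u)\,du .
\]
As $r\downarrow 0$, the functions $T(t)f(r,\cdot)$ and $R(\lambda)f(r,\cdot)$ converge uniformly to the values at $o$. We obtain a $\beta_0$-continuous Markov semigroup. For compact $K$ and large $n$ we have $e_t(K,L_n)=0$ on $[1/n,t_0]$, so (2), (3) and (4) hold. But $p_t(o,L_n)=0$ for $0<t<1/n$, so (1) fails.

\subsection{A semigroup which is not positive}
Let $S\subset(0,1]$ be a set of outer measure $1$ and inner measure $0$. Let $E\subset\CR^2$ consist of $S\times\{0\}$, the points $x^\pm_{n,i}=(i/n,\pm1/n)$ for $1\leq i\leq n$, and the points $o_n=(-1,1/n)$ and $o=(-1,0)$. Put
\[
\mu_n:=\frac1n\sum_{i=1}^n\big(\delta_{x^+_{n,i}}-\delta_{x^-_{n,i}}\big).
\]
For $f\in C_b(E)$, the step functions $u\mapsto f(x^+_{n,\lceil nu\rceil})-f(x^-_{n,\lceil nu\rceil})$ tend to $0$ on $S$, and hence almost everywhere. So $\dual{f}{\mu_n}\to 0$. The sequence $(\mu_n)$ is not tight in $E$, since $|\mu_n|$ converges in $\CR^2$ to twice Lebesgue measure on $[0,1]\times\{0\}$. Define
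\begin{align*}
T(t)f(x^+_{n,i})&=f(x^-_{n,i})+e^{-nt}\big(f(x^+_{n,i})-f(x^-_{n,i})\big),\\
T(t)f(o_n)&=f(o)+e^{-2nt}\big(f(o_n)-f(o)\big)+(e^{-nt}-e^{-2nt})\dual{f}{\mu_n},
\end{align*}
and $T(t)f=f$ at all other points. This is a bounded semigroup, because $T(t)'$ multiplies $\delta_{x^+_{n,i}}-\delta_{x^-_{n,i}}$ by $e^{-nt}$ and $\delta_{o_n}-\delta_o-\mu_n$ by $e^{-2nt}$. The function $T(t)f(x)$ is jointly continuous. Given a compact $K$, let $L_j$ consist of $K$, the point $o$, the points $x^-_{n,i}$ with $x^+_{n,i}\in K$, and all $x^\pm_{n,i}$ with $n\leq j$. Then $L_j$ is compact and $e_t(K,L_j)\leq 2e^{-jt}$, so (2), (3) and (4) hold. But at $t=n^{-1}\log 2$, the measure $p_t(o_n,\cdot)$ equals $\mu_n/4$ outside $\{o,o_n\}$, so (1) fails.

\subsection{Continuity of the resolvent does not suffice}
In Proposition \ref{p.class}, let $B_0$ be a point. Take a Cantor set $P\subset D$ and a continuous surjection $s\mapsto L^s$ from $P$ onto $\cK(\Omega)$. The set $\{(s,y):s\in P,\ (s,y)\in L^s\}$ is compact, so it contains a Borel graph $N$ with the same projection. Then $N$ meets every compact set which projects onto $\CS$, and so is not negligible. As $E=\Omega\setminus N$ is Borel, all measures on $E$ are Radon and the induced operators are $\sigma$-continuous. We obtain an integrable, $\beta_0$-continuous Markov semigroup with $\beta_0$-continuous resolvent for which (1) fails.

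\subsection{Integrability does not suffice}
Finally, we construct an integrable, $\beta_0$-continuous Markov semigroup on a separable metrizable space which satisfies (4) but not (1). Thus in (3) the resolvent must be continuous for $\beta_0$ and not merely for $\sigma$.

Let $\cW$ be the space of continuous real paths on $[0,\infty)$ starting at $0$, with Wiener measure $\mathbb{P}$. We write $\eta^s$ for the path $\eta$ stopped at time $s$. On the Polish space $\Omega=\{(s,x,\eta)\in[0,\infty)\times X\times\cW:\eta=\eta^s\}$, let $p_t(z,\cdot)$ be the image of $\mathbb{P}$ under $\Phi_t(z,\cdot)$, where
\[
\Phi_t((s,x,\eta),\zeta):=\big(s+t,\,x,\,\eta+\zeta^t((\,\cdot-s)^+)\big).
\]
This is a jointly continuous transition function without atoms for $t>0$.

Fix a compact $\cW_0\subset\cW$ with $\mathbb{P}(\cW_0)\geq 3/4$, and let $\Omega_0$ be the compact set of all $(s,x,\eta^s)$ with $s\leq 1$ and $\eta\in\cW_0$. Take a continuous map $x\mapsto L^x$ from $X$ onto $\cK(\Omega_0)$ which assumes each value uncountably often. The set of $(x,\eta)\in X\times\cW_0$ for which $\{s\leq 1:(s,x,\eta^s)\in L^x\}$ has measure at least $1/4$ is compact. Let $x\mapsto\eta_x$ be a Borel map on $X$ which selects a point from each of its nonempty sections. The set $N_*:=\{(s,x,\eta_x^s):s>0,\ x\in X\}$ is Borel, and $p_t(z,N_*)=0$ for $t>0$.

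For compact $L\subset\Omega$, let $\hat L$ be the Borel set of all $(s,x)$ with $s>0$ and $(s,x,\eta_x^s)\in L$. By a {\it line} we mean a set on which $s$ or $x$ is constant. Call $L$ {\it big} if $\hat L$ is not covered by countably many lines. An open graph on an analytic set is either countably chromatic or has a perfect clique \cite{feng}. Apply this to the graph joining points which differ in both coordinates. It follows that if $L$ is big, then $\hat L$ is not covered by fewer than $\mathfrak{c}$ lines. By transfinite recursion we find a set $N\subset N_*$ which meets every big $L$ and has at most one point over each line. Let $\bT$ be the semigroup induced on $E=\Omega\setminus N$.

A compact set $K\subset E$ is not big. If $(s+t,x,\eta_x^{s+t})\in\Phi_t(K\times\cW)$, then $s=0$ or $(s,x)\in\hat K$. Hence $N\cap\Phi_t(K\times\cW)$ is countable. Let $t>0$. By Dini's theorem, the $j$-th point of this set has an open neighborhood $O_j$ with $p_t(z,O_j)\leq 2^{-j}\eps$ for all $z\in K$. Choose a compact $\cW_1\subset\cW$ with $\mathbb{P}(\cW_1)\geq 1-\eps$. Then $L=\Phi_t(K\times\cW_1)\setminus\bigcup_jO_j$ is a compact subset of $E$ with $e_t(K,L)\leq 2\eps$. So (4) holds. For $\mu\in\cM(E)$, the measure $\iint e^{-\lambda t}p_t(z,\cdot)\,dt\,d\mu(z)$ is carried by the Borel set $\Omega\setminus N_*\subset E$. It is therefore Radon on $E$, and $\bT$ is integrable.

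If (1) held, there would be a compact $L\subset E$ with $p_s((0,x,0),L)\geq 1/2$ for all $s\leq 1$ and $x\in X$. Consider the uncountably many $x$ with $L^x=L\cap\Omega_0$. By Fubini's theorem, the section from which $\eta_x$ was to be selected is nonempty for each of them. So $\{s:(s,x)\in\hat L\}$ has measure at least $1/4$ for uncountably many $x$. Thus $L$ is big and meets $N$, a contradiction.

\begin{thebibliography}{99}

\bibitem{ball} J.~M. Ball, \emph{Continuity properties of nonlinear semigroups}, J. Funct. Anal. \textbf{17} (1974), 91--103.

\bibitem{bogachev} V.~I. Bogachev, \emph{Measure Theory}, Vol. II, Springer, Berlin, 2007.

\bibitem{carlson} T.~J. Carlson, \emph{Extending Lebesgue measure by infinitely many sets}, Pacific J. Math. \textbf{115} (1984), 33--45.

\bibitem{cm} P.~Chernoff and J.~Marsden, \emph{On continuity and smoothness of group actions}, Bull. Amer. Math. Soc. \textbf{76} (1970), 1044--1049.

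\bibitem{davies} R.~O. Davies, \emph{A non-Prokhorov space}, Bull. London Math. Soc. \textbf{3} (1971), 341--342.

\bibitem{dsr} G.~Debs and J.~Saint Raymond, \emph{Compact covering mappings between Borel sets and the size of constructible reals}, Trans. Amer. Math. Soc. \textbf{356} (2004), 73--117.

\bibitem{farkas} B.~Farkas, \emph{Adjoint bi-continuous semigroups and semigroups on the space of measures}, Czechoslovak Math. J. \textbf{61} (2011), 309--322.

\bibitem{feng} Q.~Feng, \emph{Homogeneity for open partitions of pairs of reals}, Trans. Amer. Math. Soc. \textbf{339} (1993), 659--684.

\bibitem{gnr} B.~Goldys, M.~Nendel and M.~R\"ockner, \emph{Operator semigroups in the mixed topology and the infinitesimal description of Markov processes}, arXiv:2204.07484.

\bibitem{hp} E.~Hille and R.~S. Phillips, \emph{Functional Analysis and Semi-Groups}, Amer. Math. Soc., Providence, 1957.

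\bibitem{hj} J.~Hoffmann-J{\o}rgensen, \emph{Weak compactness and tightness of subsets of $M(X)$}, Math. Scand. \textbf{31} (1972), 127--150.

\bibitem{jech} T.~Jech, \emph{Set Theory}, third edition, Springer, Berlin, 2003.

\bibitem{kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{kraaij} R.~Kraaij, \emph{Strongly continuous and locally equi-continuous semigroups on locally convex spaces}, Semigroup Forum \textbf{92} (2016), 158--185.

\bibitem{ks22} K.~Kruse and F.~L. Schwenninger, \emph{On equicontinuity and tightness of bi-continuous semigroups}, J. Math. Anal. Appl. \textbf{509} (2022), 125985.

\bibitem{ks26} K.~Kruse and C.~Seifert, \emph{Strongly continuous and locally equicontinuous families of operators and their relation to bi-continuity}, arXiv:2604.13607.

\bibitem{kunze} M.~Kunze, \emph{Continuity and equicontinuity of transition semigroups}, arXiv:0903.1001.

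\bibitem{lecam} L.~Le Cam, \emph{Convergence in distribution of stochastic processes}, Univ. Calif. Publ. Statist. \textbf{2} (1957), 207--236.

\bibitem{ms} D.~A. Martin and R.~M. Solovay, \emph{Internal Cohen extensions}, Ann. Math. Logic \textbf{2} (1970), 143--178.

\bibitem{pz} R.~Pol and P.~Zakrzewski, \emph{On Mazurkiewicz's sets, thin $\sigma$-ideals of compact sets and the space of probability measures on the rationals}, arXiv:1912.04214.

\bibitem{preiss} D.~Preiss, \emph{Metric spaces in which Prohorov's theorem is not valid}, Z. Wahrsch. Verw. Gebiete \textbf{27} (1973), 109--116.

\bibitem{sent70} F.~D. Sentilles, \emph{Semigroups of operators in $C(S)$}, Canad. J. Math. \textbf{22} (1970), 47--54.

\bibitem{sent72} F.~D. Sentilles, \emph{Bounded continuous functions on a completely regular space}, Trans. Amer. Math. Soc. \textbf{168} (1972), 311--336.

\bibitem{topsoe} F.~Tops{\o}e, \emph{Compactness and tightness in a space of measures with the topology of weak convergence}, Math. Scand. \textbf{34} (1974), 187--210.

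\end{thebibliography}

\end{document}
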